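\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Schur}{\mathbf{S}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\newcommand{\ep}{\epsilon}
\renewcommand{\labelenumi}{(\alph{enumi})}
\allowdisplaybreaks

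\begin{document}
\title[Orthogonal maximal vectors without semisimplicity]
{Orthogonal maximal vectors and the Temperley--Lieb algebra
without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Temperley--Lieb algebras, Schur algebras, tilting modules,
seminormal forms, Specht lattices}
\begin{abstract}\noindent
Let $V$ be the vector representation of quantum $\mathfrak{sl}_2$ at a
parameter $v$. Doty and Giaquinto found an orthogonal basis of maximal
vectors in $V^{\otimes n}$ when $[n]!\ne0$. We remove that hypothesis.
For every $v\ne0$ in every field of characteristic other than $2$, one
closed formula gives such a basis, an orthogonal decomposition of
$V^{\otimes n}$ into indecomposable modules, and an orthogonal basis of
each simple Temperley--Lieb module. We also determine the local rings
over which such bases exist, and compute the Witt classes of the simple
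modules.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
Let $R$ be a commutative local ring, for instance a field, and let $v$
be a unit of $R$. Write $[a]$ for the balanced quantum integers at $v$,
and put $\delta=[2]$. Let $V$ be the vector representation of quantum
$\mathfrak{sl}_2$ over $R$. Tensor space $V^{\otimes n}$ carries a
symmetric bilinear form and commuting actions of the Schur algebra
$\Schur(n)$ and the Temperley--Lieb algebra $\TL_n=\TL_n(\delta)$.

When $R$ is a field in which $[n]!\ne0$, Doty and Giaquinto \cite{DG}
attach a maximal vector $\mu(p)$ to each walk $p$ of length $n$ on the
Bratteli diagram. Their main theorem says that these vectors split
$V^{\otimes n}$ orthogonally into simple $\Schur(n)$-modules and form
orthogonal bases of the simple $\TL_n$-modules. If $[n]!=0$, the
$\mu(p)$ need not even be linearly independent.

Suppose that $R$ is Henselian and $2$ is a unit. This covers all fields
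of characteristic other than $2$, and the $\wp$-adic integers for odd
primes $\wp$. With no condition on $v$ or $n$, we show in
\S\ref{s:main} that the vectors
\begin{equation}\label{e:nu}
\nu(p)=\frac{1}{\kappa(p)\,\gamma(\bar p)}\sum_{q}
\sqrt{\frac{w(p^\circ)}{w(q)}}\;
\prod_{L}\frac12\Big(\ep_L(p)+\frac1{[s_L(q)]_{t(L)}}\Big)\,\mu(q)
\end{equation}
form an orthogonal basis of the maximal vectors in $V^{\otimes n}$. The
right side is computed at a generic parameter and then specialized; all
its poles cancel. The product runs over certain \emph{loops} $L$ of $p$,
each carrying a sign $\ep_L(p)$, and $q$ runs over the walks obtained by
changing these signs. The symbols $\kappa$, $\gamma$, $w$ denote
explicit products of quantum integers. If $[n]!$ is a unit, then
$\nu(p)=\mu(p)$. The walks that we call \emph{positive} play a special
part in the following consequences (Theorems~\ref{t:main}
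and~\ref{t:witt}).
\begin{enumerate}\renewcommand{\labelenumi}{\arabic{enumi}. }
\item $V^{\otimes n}$ is an orthogonal direct sum of explicit
  indecomposable $\Schur(n)$-modules, one for each positive walk.
\item The norm of $\nu(p)$ is, up to an explicit sign, a ratio of
  products of quantum integers. It is a unit exactly when $p$ is
  positive.
\item Over a field, the $\nu(p)$ with $p$ positive give orthogonal bases
  of all the simple $\TL_n$-modules. The other $\nu(p)$ are bases of the
  radicals of the cell forms.
\item Over a field, we get matrix units for a complement to the radical
  of $\TL_n$ which is stable under adjoints, and a product formula for
  the Witt classes of the simple modules.
\end{enumerate}
In \S\ref{s:two} we allow any local ring, and find the exact limit of
the theory.
\begin{enumerate}\renewcommand{\labelenumi}{\arabic{enumi}. }
\setcounter{enumi}{4}
\item Let $n\ge3$. Orthogonal bases of maximal vectors exist in all
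  weights if and only if $2$ or $\delta$ is a unit. The same condition
  governs orthogonal decompositions into indecomposables. Among fields,
  the only exception is $v=1$ in characteristic $2$.
\end{enumerate}
Outside the range of \eqref{e:nu}, our closed formula gives a block
diagonal Gram matrix, and the orthogonal basis comes from it by
elimination.

Doty, Giaquinto, and Martin \cite{DGM} extended \cite{DG} to
$\mathfrak{gl}_N$, for parameters that are not roots of unity. We stay
in rank one, where much is known about the non-semisimple case. Goodman
and Wenzl \cite{GW} showed in characteristic zero that sums of path
idempotents over reflected walks can be specialized; this principle,
which goes back to Murphy \cite{Mu}, is our Lemma~\ref{l:frames}. The
idempotent projecting onto the top summand of $V^{\otimes n}$ was
constructed in \cite{BLS,MS,STWZ}. The fusion rules of \cite{STWZ} can
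be iterated to split all of $V^{\otimes n}$, but a splitting need not
respect the form, and by item~5 sometimes none does. The dimensions of
the simple modules are in \cite{Er,An,Sp}. Martin, Sen\'ecal, and
Spencer \cite{MSS} describe the submodules and Jantzen-type filtrations
of the cell modules. At $v=1$, K\"unzer and Nebe \cite{KN} found the
elementary divisors of the Gram matrices, and pointed out that their
method yields no diagonalizing bases. Corollary~\ref{c:specht} supplies
such bases at every odd prime.

Over a field of characteristic other than $2$, the mere existence of
orthogonal bases is of course linear algebra. What we add to the work
above is formula \eqref{e:nu} with its integrality and exact norms, the
Witt classes, and the criterion in item~5.

The proof occupies \S\S\ref{s:integral}--\ref{s:main}. It is an
induction which replaces $v$ by $v^\ell$, where $[\ell]$ is the first
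quantum integer that is not a unit. This imitates Donkin's tensor
product formula for tilting modules \cite{Do}. The idea of doing so
integrally, in a seminormal basis, is due to Orme\~no Bast\'ias and
Ryom-Hansen \cite{OR}. For $\delta=2$ and odd residue characteristic,
they embedded a smaller Temperley--Lieb algebra in $\TL_n$ by means of
the integral KLR generators of Hu and Mathas \cite{HM}.
Lemma~\ref{l:lift} is a version of their embedding for all parameters,
with a direct proof.

\section{Preliminaries}\label{s:prelim}\noindent
For now $R$ is any commutative ring, and $v$ is a unit. Read
$[a]=[a]_v=(v^a-v^{-a})/(v-v^{-1})$ as a Laurent polynomial. For
$a,b\in\Z$ we have
\begin{equation}\label{e:q}
\begin{gathered}
{}[a+b]=v^a[b]+v^{-b}[a],\qquad [ab]_v=[a]_v[b]_{v^a},\\
v^a[a]-v^b[b]=v^{a+b}[a-b].
\end{gathered}
\end{equation}

The module $V$ is free on $y_1,y_{-1}$, of weights $1,-1$, with
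$Ey_{-1}=y_1$, $Fy_1=y_{-1}$, and $Ey_1=Fy_{-1}=0$. If $b,b'$ have
weights $k,k'$, then
\begin{align*}
E(b\otimes b')&=Eb\otimes b'+v^k\,b\otimes Eb',\\
F(b\otimes b')&=v^{-k'}Fb\otimes b'+b\otimes Fb'.
\end{align*}
The divided powers $E^{(a)},F^{(a)}$ act on $V^{\otimes n}$ over
$\Z[v^{\pm1}]$, hence over $R$. Together with the projections onto
weight spaces they generate $\Schur(n)$. An \emph{intertwiner} is a
weight-preserving linear map that commutes with the divided powers.
Tensor products of intertwiners are intertwiners. A weight vector is
\emph{maximal} if all $E^{(a)}$ with $a\ge1$ kill it. Let $C_n(x)$ be
the module of maximal vectors of weight $x-1$ in $V^{\otimes n}$. For
$b$ of weight $k$, the standard formulas \cite[\S3.1]{Lu} give
\begin{equation}\label{e:div}
\begin{aligned}
E^{(a)}(b\otimes y_1)&=E^{(a)}b\otimes y_1,\\
E^{(a)}(b\otimes y_{-1})&=E^{(a)}b\otimes y_{-1}
 +v^{k+a-1}E^{(a-1)}b\otimes y_1,\\
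E^{(a)}F^{(a)}b&=\textstyle\qbinom{k}{a}\,b
 \quad\text{if $b$ is maximal.}
\end{aligned}
\end{equation}

Put $\bil{y_1}{y_1}=1$, $\bil{y_{-1}}{y_{-1}}=v^{-1}$,
$\bil{y_1}{y_{-1}}=0$, and give $V^{\otimes n}$ the product form. On
each weight space this is the form of \cite{DG} times a power of $v$, so
orthogonality of weight vectors and of submodules has the same meaning.
We call $\Nm(b)=\bil bb$ the \emph{norm} of $b$, and write $f^*$ for the
adjoint of $f$.

Let $z_0=y_1\otimes y_{-1}-v\,y_{-1}\otimes y_1$. The \emph{cup}
$\cu_i\colon V^{\otimes n}\to V^{\otimes(n+2)}$ inserts $z_0$ after the
$i$th factor, and the \emph{cap} is $\ca_i=\cu_i^*$. Both are
intertwiners, and
\[
\ca_i\cu_i=\delta,\qquad \ca_i\cu_{i+1}=\ca_{i+1}\cu_i=-1.
\]
Each planar diagram therefore defines a composite of cups and caps, up
to sign. The generator $e_i$ of $\TL_n$ acts as $\cu_{i-1}\ca_{i-1}$.

A \emph{walk} of length $n$ is a sequence $p=(p_0,\dots,p_n)$ of
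positive integers, called \emph{heights}, with $p_0=1$ and
$p_i-p_{i-1}=\pm1$. The node $(\lambda_1,\lambda_2)$ of the Bratteli
diagram has height $\lambda_1-\lambda_2+1$. Put $|p|=p_n$, and let
$d(p)$ be the number of down steps. Write $\PP(n)$ for the set of walks
of length $n$, and $\PP(n,x)$ for those with $|p|=x$. Reading $p$ from
left to right, pair each down step with the last unpaired up step. Let
$\eta(p)\in C_n(|p|)$ be the tensor with $z_0$ in each pair of positions
and $y_1$ elsewhere.

The next lemma is known; see \cite{DPS} for Schur--Weyl duality. We
prove it because we need it over rings.

\begin{lem}\label{l:basic}
\begin{enumerate}
\item The $\eta(p)$ with $p\in\PP(n,x)$ are an $R$-basis of $C_n(x)$. In
  particular, $C_n(x)=0$ for $x\le0$.
\item The planar diagrams give an $R$-basis of the intertwiners
  $V^{\otimes m}\to V^{\otimes n}$. In particular,
  $\End_{\Schur(n)}(V^{\otimes n})=\TL_n$.
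\end{enumerate}
Hence both modules commute with base change, and adjoints of
intertwiners are intertwiners.
\end{lem}

\begin{proof}
(a) We have $C_n(0)=0$ by the last formula in \eqref{e:div}, because
$\qbinom{-1}{a}=(-1)^a$ and $F^{(a)}=0$ for large $a$. The other two
formulas give an exact sequence
\[
0\to C_{n-1}(x-1)\to C_n(x)\to C_{n-1}(x+1),
\]
with maps $b\mapsto b\otimes y_1$ and
$b_+\otimes y_1+b_-\otimes y_{-1}\mapsto b_-$. Let $p^-$ be $p$ without
its last step. If that step is up, the first map takes $\eta(p^-)$ to
$\eta(p)$. If it is down, the second takes $\eta(p)$ to $\eta(p^-)$. The
claim for $x\ne0$ follows by induction on $n$.

(b) Let $b\in C_{2m}(1)$ consist of $m$ nested copies of $z_0$. By the
relations above, $f\mapsto(f\otimes1)b$ embeds the intertwiners in
$C_{n+m}(1)$. Up to signs, it takes the diagrams bijectively to the
basis in (a).
\end{proof}

Thus $C_n(x)$ has as a basis the vectors $Dy_1^{\otimes(x-1)}$, where
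$D$ is a diagram composed of cups. The inner product of two of them is
the coefficient of the identity in $D^*D'$. In other words, $C_n(x)$ is
the cell module with its cell form. Over a field, let $D_n(x)$ be its
quotient by the radical of the form. By \cite[\S3]{GL}, the nonzero
$D_n(x)$ are absolutely simple, and they list each simple $\TL_n$-module
exactly once.

For a maximal vector $b$ of weight $k$, set
\[
\Phi_1b=b\otimes y_1,\qquad
\Phi_2b=[k]\,b\otimes y_{-1}-v^kFb\otimes y_1.
\]
Starting from $1\in V^{\otimes0}$, apply $\Phi_1$ for each up step of
$p$ and $\Phi_2$ for each down step. The result is $\mu(p)$.

\begin{thm}[{\cite[\S\S2--3]{DG}}]\label{t:DG}
Let $R$ be a field with $[a]\ne0$ for all $a\ge1$. The $\mu(p)$ with
$p\in\PP(n,x)$ are an orthogonal basis of $C_n(x)$, and $\Nm(\mu(p))$ is
the product of $[p_{i-1}][p_i]$ over the down steps $i$. Tensor space is
the orthogonal direct sum of the absolutely simple modules
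$\Schur(n)\mu(p)$. Such a module has basis $F^a\mu(p)$, $0\le a<|p|$,
and $FE$ acts on $F^a\mu(p)$ by $[a][\,|p|-a\,]$.
\end{thm}

The \emph{label} of the $i$th step of $p$ is its signed starting height
\[
s_i(p)=(p_i-p_{i-1})\,p_{i-1}.
\]
A \emph{spike} is a pair of consecutive opposite steps. Its labels have
the form $s$, $-(s+1)$. Let $\gamma(p)$ be the product of $[p_i]$ over
the down steps $i$.

\begin{lem}\label{l:formulas}
Keep the hypothesis of Theorem~\ref{t:DG}.
\begin{enumerate}
\item $\Nm(\mu(p))=(-1)^{d(p)}\prod_i[s_i(p)]\big/[\,|p|-1\,]!$.
\item $\cu_i\mu(p)=\sum_q\mu(q)/[s_{i+1}(q)]$, where $q$ runs over the
  walks obtained by inserting a spike after step $i$ of $p$.
\item For such $p,q$ we have $\ca_i\mu(q)=[s_{i+1}(q)+1]\,\mu(p)$. If
  steps $i+1,i+2$ of $q$ are not a spike, then $\ca_i\mu(q)=0$.
\item The coefficient of $y_{p_1-p_0}\otimes\cdots\otimes
  y_{p_n-p_{n-1}}$ in $\mu(p)$ is $\gamma(p)$. The coefficient of
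  $\mu(p)$ in $\eta(p)$ is $1/\gamma(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both sides of (a) equal $1$ for an increasing walk. Inserting a spike
with first label $s$ multiplies both by $[s][s+1]$.

For $b$ maximal of weight $k$, the definitions give
\begin{align*}
\Phi_2\Phi_1b-\Phi_1\Phi_2b
&=b\otimes\big([k+1]\,y_1\otimes y_{-1}
 -(v^{k+1}+[k])\,y_{-1}\otimes y_1\big)\\
&=[k+1]\,b\otimes z_0,
\end{align*}
and $\Phi_2b=0$ if $k=0$. This proves (b) for $i=n$. The general case
follows, since $(f\otimes1)\Phi_j=\Phi_jf$ for every intertwiner $f$.
Taking adjoints and using (a) gives (c).

For (d), use induction on $n$. An up step changes neither coefficient.
If the last step is down, the $y_{-1}$-component of $\mu(p)$ is
$[p_n]\mu(p^-)$. Writing $\eta(p)=\Phi_1b+\Phi_2b'$ and taking the same
component gives $\eta(p^-)=[p_n]b'$.
\end{proof}

\section{Integral operators}\label{s:integral}\noindent
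\emph{From now on $R$ is local.} Choose a local domain $(\OO,\mm)$, a
local homomorphism $\OO\to R$, and a preimage of $v$, still called $v$,
such that $[a]\ne0$ in $\OO$ for all $a\ge1$. A localization of the
Laurent polynomial ring $\Z[v^{\pm1}]$ will do. If $R$ is Henselian we
take $\OO$ Henselian too. This is possible because the Henselization of
that localization is a regular local ring containing it. We work over
$\OO$ and its fraction field $\KK$, and pass to $R$ by base change.

Theorem~\ref{t:DG} applies over $\KK$. It identifies the intertwiners
$V_\KK^{\otimes m}\to V_\KK^{\otimes n}$ with the matrices $(f_{qp})$
such that $f_{qp}=0$ unless $|q|=|p|$, by the rule
$f\mu(p)=\sum_qf_{qp}\mu(q)$. Call $f$ \emph{integral} if it maps
$V_\OO^{\otimes m}$ into $V_\OO^{\otimes n}$. This is not a condition on
the individual entries: by Lemma~\ref{l:formulas}(b), even a cup has
denominators.

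A function on a subset $\Omega\subseteq\PP(n)$, extended by zero, is a
diagonal matrix and hence a self-adjoint intertwiner. We call $\Omega$
integral if its characteristic function $1_\Omega$ is. In that case
\[
M(\Omega)=1_\Omega V_\OO^{\otimes n}
\]
is an orthogonal summand of $V_\OO^{\otimes n}$. If $\OO$ is Henselian
and $2\notin\mm$, each $a\in1+\mm$ has a unique square root in $1+\mm$.
The symbol $\sqrt a$ always means this root.

\begin{lem}\label{l:calculus}
Suppose that $\Omega$ and $f\colon\Omega\to\OO$ are integral.
\begin{enumerate}
\item Every fibre of $f$ modulo $\mm$ is integral.
\item If the values of $f$ are units, then $1/f$ is integral.
\item If $\OO$ is Henselian, $2\notin\mm$, and the values of $f$ lie in
  $1+\mm$, then $\sqrt f$ is integral.
\end{enumerate}
\end{lem}

\begin{proof}
In each case the function lies in the algebra $A=\OO[f]$ with identity
$1_\Omega$. For (a), use the Chinese remainder theorem: $X-a$ and $X-b$
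are comaximal in $\OO[X]$ when $a-b\notin\mm$. For (b), the relation
$\prod_{p\in\Omega}(f-f(p))=0$ has a unit as its constant term.

For (c), put $g=\sqrt f$ and $B=\OO[g]$, a finite $\OO$-module. As in
(b), $g+1$ is invertible in $B$. So $g-1\in(f-1)B$, whence $B=A+(f-1)B$.
Iterating, $B=A+(f-1)^jB$ for all $j$. The relation above shows that
$(f-1)^j\in\mm A$ for large $j$. By Nakayama's lemma, $B=A$.
\end{proof}

For $s\in\Z$, put $\chi(s)=v^a[a]$, where $a=\lfloor s/2\rfloor$. The
functions $\chi(s_i)$ are the Jucys--Murphy elements, up to an affine
change of variable.

\begin{lem}\label{l:JM}
The functions $\chi(s_i)$ and $[s_i]$ on $\PP(n)$ are integral.
\end{lem}

\begin{proof}
Let $\Theta_i$ act on the weight $i-2j$ part of $V_\OO^{\otimes i}$ as
$[j][i+1-j]-FE$. For $p\in\PP(i)$ and $d=d(p)$, it acts on $F^a\mu(p)$
by
\[
[d+a][i+1-d-a]-[a][i+1-2d-a]=[d][i+1-d].
\]
This does not depend on $a$. Tensoring with the identity, we see that
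\[
\Theta_i=\big[\tfrac{i+1+p_i}2\big]\big[\tfrac{i+1-p_i}2\big]
\]
is an integral function on $\PP(n)$. Write $s_i=2m+i$, where $m$ is an
integer-valued function. Since $s_i=\pm p_{i-1}$ and $s_i+1=\pm p_i$, we
have $\Theta_{i-1}=-[m+i][m]$ and $\Theta_i=-[m+i+1][m]$. Hence
\[
f=v^m[m]=v^{-i}(v^{-1}\Theta_{i-1}-\Theta_i)
\]
is integral. So are $v^{2m}=1+(v-v^{-1})f$ and its inverse. With
$j=\lfloor i/2\rfloor$, the identities \eqref{e:q} now give
\[
\chi(s_i)=v^j[j]+v^{2j}f,\qquad
[s_i]=v^{2m}[i]+v^{-i}(1+v^{-2m})f. \qedhere
\]
\end{proof}

\section{Walks and walls}\label{s:walls}\noindent
Let $\ell=\ell(v)\ge2$ be the least positive integer with
$[\ell]\in\mm$. By \eqref{e:q}, $[a]\in\mm$ if and only if
$\ell\mid a$. Moreover,
\begin{equation}\label{e:period}
v^{2\ell}\equiv1,\qquad [h+a]\equiv v^h[a]\pmod\mm
\quad\text{if }\ell\mid h.
\end{equation}
The multiples of $\ell$ are the \emph{walls}. If there is no such
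integer, then $\ell=\infty$, there are no walls, and congruence modulo
$2\ell$ means equality. A walk is \emph{low} if it meets no wall.

Cut any other walk at every visit to a wall. The first piece is the
\emph{head}, which goes from $1$ to $\ell$. A piece from a wall back to
the same wall is a \emph{loop}, and a piece from a wall to a neighbouring
wall is a \emph{crossing}. If the walk does not end on a wall, its last
piece is the \emph{tail}. Each piece other than the head has the form
\[
(h,\ h+\sigma a_1,\ h+\sigma a_2,\ \dots),\qquad a_1=1,\quad\sigma=\pm1,
\]
with $h$ a wall. We call $\sigma$ its \emph{sign} and
$(0,a_1,a_2,\dots)$ its \emph{profile}. Its first label is $\sigma h$.
The final heights of the head and of the crossings, divided by $\ell$,
form a shorter walk $\partial p$, the \emph{derived walk}.

A \emph{frame} is the set of all walks with a given head and a given
sequence of profiles. A low walk is a frame by itself. To specify a
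member of a frame with $c$ crossings, one chooses freely a derived walk
in $\PP(c)$, a sign for each loop, and a sign for the tail if there is
one.

\begin{example}
Let $\ell=3$ and $p=(1,2,3,4,3,4,5,6,5)$. The pieces are the head
$(1,2,3)$, the positive loop $(3,4,3)$, the crossing $(3,4,5,6)$, and
the negative tail $(6,5)$. So $\partial p=(1,2)$, and the frame of $p$
has four members.
\end{example}

\begin{lem}\label{l:frames}
Walks $p,q\in\PP(n)$ lie in the same frame if and only if
$s_i(p)\equiv s_i(q)\pmod{2\ell}$ for all $i$. Every frame is integral.
\end{lem}

\begin{proof}
By induction, we may assume that $p^-$ and $q^-$ lie in one frame. If
they are low, they are equal and end at some $a<\ell$. The possible next
labels $\pm a$ are then incongruent, and give different frames.

Otherwise they end at $h+\sigma a$ and $h'+\sigma'a$, where $h,h'$ are
the last walls visited and $0\le a<\ell$. They have equally many
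crossings, so $\pm h\equiv\pm h'\pmod{2\ell}$. If $a=0$, both choices of
the next step give the same frame and a label congruent to $h$. If
$a>0$, a step away from the last wall has label congruent to $h+a$, and
a step towards it has label congruent to $h-a$. These residues differ,
and so do the resulting frames.

This proves the first claim. Since $s_i\equiv i\pmod2$, \eqref{e:q}
shows that $s_i(p)\equiv s_i(q)\pmod{2\ell}$ exactly when
$\chi(s_i(p))\equiv\chi(s_i(q))\pmod\mm$. The second claim now follows
from Lemmas~\ref{l:JM} and~\ref{l:calculus}(a).
\end{proof}

A frame is \emph{straight} if all its pieces are monotone. In
particular, it has no loops. For $c\ge0$ and $0\le r<\ell$, let
$\tau(c,r)$ be the straight frame with $c$ crossings and a tail of
length $r$, where $r=0$ means no tail. If $\tau$ has $c$ crossings and
its tail profile ends at $r$, put $\tau^\flat=\tau(c,r)$. For
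$q\in\tau$, let $q^\flat\in\tau^\flat$ have the same derived walk and
tail sign as $q$. If $\tau=\{q\}$ is low, let $q^\flat$ be the
increasing walk to $|q|$ and $\tau^\flat=\{q^\flat\}$.

Define two functions of an integer $s$ by
\begin{equation}\label{e:phi}
\phi_\pm(s)=\tfrac12(1\pm[s])\ \text{ if }2\notin\mm;\qquad
\phi_+=1,\ \ \phi_-=\chi\ \text{ if }2\in\mm.
\end{equation}
Write $s_L(q)$ for the first label of a loop $L$ of $q$.

\begin{lem}\label{l:straighten}
Let $\tau$ be a frame. For each family $\ep=(\ep_L)$ of signs indexed by
its loops, define
\[
G_\ep\,\mu(a)=\sum_{q\in\tau,\ q^\flat=a}\ \prod_L
\frac{\phi_{\ep_L}(s_L(q))}{[s_L(q)]}\ \mu(q)\qquad(a\in\tau^\flat).
\]
These maps are integral, and together they give an isomorphism
$G\colon\bigoplus_\ep M(\tau^\flat)\to M(\tau)$.
\end{lem}

\begin{proof}
There are two ways to shorten a frame $\tau$ to a frame $\tau'$ by
deleting a spike at steps $i+1,i+2$.

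\textbf{Case 1.} The spike meets no wall. Deletion is then a bijection
$\tau\to\tau'$. By Lemma~\ref{l:formulas}, the corresponding permutation
matrix and its inverse are
\[
-1_{\tau'}\,\ca_i\,[s_{i+2}]^{-1}1_\tau
\quad\text{and}\quad 1_\tau\,[s_{i+1}]\,\cu_i\,1_{\tau'}.
\]
The function $[s_{i+2}]$ takes unit values on $\tau$, so both are
integral.

\textbf{Case 2.} The spike is a loop. Deletion is then two-to-one. Put
$g_\pm=\phi_\pm(s_{i+1})\,\cu_i\,1_{\tau'}$, and consider the integral
map
\[
g=(g_+,g_-)\colon M(\tau')\oplus M(\tau')\to M(\tau).
\]
Then $g^*g$ is a $2\times2$ matrix of integral functions on $\tau'$. At
a walk with $p_i=h$, its entries are
\[
\sum_{s=\pm h}\phi_\ep(s)\,\phi_{\ep'}(s)\,\frac{[s+1]}{[s]},
\]
and so its determinant is
\[
[h+1][h-1]\left(
\frac{\phi_+(h)\phi_-(-h)-\phi_+(-h)\phi_-(h)}{[h]}\right)^2.
\]
The fraction is $1$ if $2\notin\mm$. If $2\in\mm$, it is minus a power
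of $v$, by \eqref{e:q}. Since $h$ is a wall, $[h\pm1]$ are units. Hence
$g^*g$ has an integral inverse, by Lemma~\ref{l:calculus}(b). It follows
that $g$ is injective, and so bijective over $\KK$ by dimensions. Its
inverse $(g^*g)^{-1}g^*$ is integral.

Repeating Case 1 makes a low walk, a head, a crossing, or a tail
monotone, and shortens each loop to two steps. Case 2 then removes the
loops, and we arrive at $\tau^\flat$. Deleting a spike does not change
the labels of the other steps. So the composite of these isomorphisms is
$G$.
\end{proof}

The pair $(\OO,v^\ell)$ also satisfies the assumptions of
\S\ref{s:integral}, by \eqref{e:q}. Let $f$ be the matrix of an
intertwiner \emph{at the parameter $v^\ell$}, from walks of length $c$
to walks of length $c'$. Fix $r$. For $p\in\tau(c,r)$ and
$q\in\tau(c',r)$ with the same tail sign, put
\[
f^\uparrow_{qp}=[\ell]^{(c-c')/2}\,f_{\partial q,\partial p}.
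\]
Let all other entries be zero. Then $f^\uparrow$ is an intertwiner at
the parameter $v$.

\begin{lem}\label{l:lift}
If $f$ is integral, then so is $f^\uparrow$.
\end{lem}

\begin{proof}
The operation $\uparrow$ is linear and respects composition. It takes
the identity to $1_{\tau(c,r)}$, which is integral. By
Lemma~\ref{l:basic}(b), it suffices to treat a cup $\cu_j$ and a cap
$\ca_j$ between lengths $c$ and $c+2$.

Put $\tau'=\tau(c,r)$ and $\tau=\tau(c+2,r)$. The head and the first $j$
crossings take $i=\ell-1+j\ell$ steps. Let
\[
U=\cu_{i+\ell-1}\cdots\cu_{i+1}\cu_i,\qquad
\theta=[s_{i+2}][s_{i+3}]\cdots[s_{i+\ell}].
\]
On $\tau$, the function $\theta$ is integral with unit values. By
Lemma~\ref{l:formulas}(b), $U$ inserts at time $i$ any $\ell$ steps
followed by their reversal. Starting from $\tau'$, the result lies in
$\tau$ exactly when these $\ell$ steps are monotone. Their labels are
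then
\[
\ell s,\ \ell s+1,\ \dots,\ \ell s+\ell-1,
\]
where $s$ is the first label of the new spike in the derived walk. The
coefficient is the reciprocal of the product of their quantum integers.
So the corresponding entry of $\theta1_\tau U1_{\tau'}$ is
\[
\frac1{[\ell s]}=\frac1{[\ell]}\cdot\frac1{[s]_{v^\ell}}.
\]
That is, $\cu_j^\uparrow=\theta1_\tau U1_{\tau'}$.

By Lemma~\ref{l:formulas}(c), $U^*$ kills a walk in $\tau$ unless
crossings $j+1$ and $j+2$ are opposite. In that case it deletes them,
with coefficient
\[
[\ell s+1]\cdots[\ell s+\ell]=\theta\,[\ell]\,[s+1]_{v^\ell}.
\]
Hence $\ca_j^\uparrow=U^*\theta^{-1}1_\tau$. Both maps are integral.
\end{proof}

\section{Orthogonal maximal vectors at every parameter}
\label{s:main}\noindent
We now iterate the passage from $p$ to $\partial p$. Put $v_0=v$,
$\ell_t=\ell(v_t)$, and $v_{t+1}=v_t^{\ell_t}$ as long as $\ell_t$ is
finite. Write $[a]_t=[a]_{v_t}$. For $t\ge1$ we have $v_t\equiv\pm1$, so
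$\ell_t$ is the residue characteristic, or $\infty$ if that is zero.

Given a walk $p=p^{(0)}$, let $p^{(t+1)}$ be the derived walk of
$p^{(t)}$ with respect to $\ell_t$. The process stops at a walk
$p^{(k)}$ which is low with respect to $\ell_k$. From now on, the loops
and tails \emph{of $p$} are those of all the $p^{(t)}$, and $t$ is their
\emph{level}. A loop $L$ has level $t(L)$, sign $\ep_L(p)$, and first
label $s_L(p)$, the last being read in $p^{(t(L))}$. Put
$\ep(p)=\prod_L\ep_L(p)$. The walk is \emph{positive} if it has no
negative tail.

Two walks $p,q$ are in the same \emph{class} if $p^{(t)}$ and $q^{(t)}$
lie in the same frame for every $t$. The members of a class are
parametrized by the signs of the loops and tails of all levels, and
these signs may be chosen freely. Let $p^\circ$ be the positive walk in
the class of $p$ with the same loop signs. The number $x=|p^\circ|$
depends only on the class, and we call it the \emph{top}.

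To make this explicit, let the tail profile of $p^{(t)}$ end at $r_t$,
with $r_t=0$ if there is no tail, and let $\sigma_t$ be its sign. Put
$P_t=\ell_0\cdots\ell_{t-1}$, $x_k=|p^{(k)}|$, and
$x_t=\ell_tx_{t+1}+r_t$. Then
\begin{equation}\label{e:digits}
x=x_0=x_kP_k+\sum_{t<k}r_tP_t,\qquad
|p|=x_kP_k+\sum_{t<k}\sigma_tr_tP_t.
\end{equation}
Thus the $r_t$ are digits of $x$. Since $\sum_{t<j}r_tP_t<P_j$,
different choices of tail signs give different endpoints.

Let $\Omega_x$ be the class of the increasing walk $(1,2,\dots,x)$. It
has no loops. A member of $\Omega_x$ climbs to $x_kP_k$, and then makes
monotone runs of $r_tP_t$ steps in direction $\sigma_t$, for
$t=k-1,\dots,0$. If $p$ has top $x$, let $\bar p$ be the member of
$\Omega_x$ with the same tail signs. Then $|\bar p|=|p|$.

Let $n_t$ be the length of $p^{(t)}$. Define
\begin{align*}
w(p)&=\prod_{t=0}^k\ \prod_{i:\ \ell_t\nmid s_i(p^{(t)})}
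 [s_i(p^{(t)})]_t,\\
\kappa(p)&=\prod_{t=1}^k[\ell_{t-1}]_{t-1}^{\,(n_t+1-x_t)/2},\\
\rho(p)&=\prod_{\text{negative tails}}\frac{[h_t]_t}{[h_t-r_t]_t},
\end{align*}
where $h_t=\ell_t|p^{(t+1)}|$ is the wall at which the tail of level $t$
starts. So $w(p)$ records the steps of all levels that start off the
walls, and it is a unit. Its residue is constant on each class, by
Lemma~\ref{l:frames} and \eqref{e:period}. The element $\kappa(p)$
depends only on the class. Finally, $\rho(p)=\rho(\bar p)$ lies in
$\OO$, and it is a unit if and only if $p$ is positive.

For a positive walk $p$ with class $\Omega$ and top $x$, define
\begin{equation}\label{e:J}
J_p\,\mu(a)=\frac1{\kappa(p)}\sum_{q\in\Omega,\ \bar q=a}\ \prod_L
\frac{\phi_{\ep_L(p)}(s_L(q))}{[s_L(q)]}\ \mu(q)\qquad(a\in\Omega_x).
\end{equation}
Here the factor belonging to $L$ is evaluated at the parameter
$v_{t(L)}$.

\begin{prop}\label{p:class}
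Every class $\Omega$ is integral, and so is the function $w$ on
$\Omega$. Put $T_x=M(\Omega_x)$. If $\Omega$ has top $x$, the maps $J_p$
for positive $p\in\Omega$ are integral, and together they give an
isomorphism $\bigoplus_pT_x\to M(\Omega)$.
\end{prop}

\begin{proof}
Use induction on the length, for all parameters at once. If $\Omega$
consists of a low walk, apply Lemmas~\ref{l:JM}, \ref{l:frames},
and~\ref{l:straighten}. Otherwise
\[
\Omega=\{q\in\tau:\partial q\in\Omega'\}
\]
for a frame $\tau$ and a class $\Omega'$ at the parameter $v_1$. The
class $\Omega'$ has length $n_1$ and top $x_1$, and the proposition
holds for it.

Let $f$ be an integral function on $\PP(n_1)$ at the parameter $v_1$.
Since $\partial q^\flat=\partial q$, the function $f\circ\partial$ on
$\tau$ equals $G\,(\bigoplus_\ep f^\uparrow)\,G^{-1}$. It is integral by
Lemmas~\ref{l:straighten} and~\ref{l:lift}. Taking $f=1_{\Omega'}$ shows
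that $\Omega$ is integral. Next, $w(q)$ is $w(\partial q)$, computed at
$v_1$, times a product of certain $[s_i(q)]$. The indices $i$ depend
only on $\tau$, so $w$ is integral on $\Omega$.

Put $\Omega^\flat=\{q^\flat:q\in\Omega\}$. The class $\Omega_x$ consists
of the walks in $\tau(x_1-1,r_0)$ whose derived walk lies in the class
$\Omega_{x_1}$ at $v_1$. Apply Lemma~\ref{l:lift} to the components of
the isomorphism for $\Omega'$ and to those of its inverse. We find that
the maps $J_{p'}^\uparrow$, for positive $p'\in\Omega'$, give an
isomorphism $\bigoplus_{p'}T_x\to M(\Omega^\flat)$. The map $G$
restricts to an isomorphism
$\bigoplus_\ep M(\Omega^\flat)\to M(\Omega)$.

The positive walks $p\in\Omega$ correspond to the pairs $(\ep,p')$,
where $\ep$ lists the signs of the loops of level zero and
$p'=\partial p$. As $\kappa(p)=[\ell]^{(n_1+1-x_1)/2}\kappa(p')$, a
comparison of entries gives $J_p=G_\ep J_{p'}^\uparrow$. This completes
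the induction.
\end{proof}

For $a\in\Omega_x$, put $b(a)=\mu(a)/\gamma(a)$.

\begin{lem}\label{l:T}
The following hold over $\OO$, and after base change to $R$.
\begin{enumerate}
\item The $b(a)$ lie in $T_x$ and have distinct weights. Every maximal
  vector of $T_x$ is a multiple of one of them, and each spans a free
  module.
\item $\Nm(b(a))=\rho(a)$.
\item The ring $Z_x$ of intertwiners $T_x\to T_x$ is commutative and
  local, and its elements are self-adjoint. In particular, $T_x$ is
  indecomposable.
\end{enumerate}
\end{lem}

\begin{proof}
The members of $\Omega_x$ have distinct endpoints. By
Lemma~\ref{l:formulas}(d), it follows that $b(a)=1_{\Omega_x}\eta(a)$,
which lies in $T_x$. The same lemma shows that one coordinate of $b(a)$
is $1$. This proves (a) over $\OO$, and Lemma~\ref{l:basic}(a) gives it
over $R$.

The norm of $b(a)$ is the product of $[a_{i-1}]/[a_i]$ over the down
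steps. On the downward run of level $t$, this telescopes to
$[P_th_t]/[P_t(h_t-r_t)]$. By \eqref{e:q} we get (b).

Over $\OO$, distinctness of the endpoints shows that $Z_x$ is the ring
of integral functions on $\Omega_x$. So it is commutative and consists
of self-adjoint elements. By Lemma~\ref{l:basic}(b), $Z_x$ is a finite
algebra which commutes with base change. It remains to prove that it is
local over a residue field. There the self-adjoint idempotent
$e=1_{\Omega_x}$ has rank one on $D_{x-1}(x)$ and kills the other simple
modules, by (a) and (b). Hence $Z_x=e\TL_{x-1}e$ is one-dimensional
modulo its radical.
\end{proof}

Over a field, $T_x$ is the indecomposable tilting module of highest
weight $x-1$, since it is the summand of $V^{\otimes(x-1)}$ containing
that weight.

\emph{For the rest of this section, $R$ and $\OO$ are Henselian and $2$
is a unit.} For a positive walk $p$, put
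\[
I_p=\sqrt{w(p)/w}\ J_p,
\]
where $w$ denotes the function on the class of $p$. For any walk $p$,
put
\[
\nu(p)=I_{p^\circ}\,b(\bar p),\qquad
u(p)=(-1)^{d(p^\circ)}\,\ep(p)\,\frac{w(p^\circ)}{w(\bar p)}\in\OO^\times.
\]
By \eqref{e:phi} and \eqref{e:J}, $\nu(p)$ is given by formula
\eqref{e:nu}, where $q$ runs over the members of the class of $p$ with
$\bar q=\bar p$. We can now state our principal result.

\begin{thm}\label{t:main}
Let $R$ be a Henselian local ring in which $2$ is a unit, and let $v$ be
any unit of $R$. The maps $I_p$ and the vectors $\nu(p)$ are defined
over $\OO$. Over $R$ they have the following properties.
\begin{enumerate}
\item Each $I_p$ is injective, and
  \[
  V^{\otimes n}=\bigoplus_{p\in\PP(n)\text{ positive}}I_p(T_{|p|})
  \]
  is an orthogonal decomposition into indecomposable
  $\Schur(n)$-modules.
\item The $\nu(p)$ with $p\in\PP(n,x)$ are an orthogonal $R$-basis of
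  $C_n(x)$. The vector $\nu(p)$ lies in the summand indexed by
  $p^\circ$.
\item $\bil{\nu(p)}{\nu(p)}=u(p)\rho(p)$.
\item If $R$ is a field, the $\nu(p)$ with $p\in\PP(n,x)$ positive give
  an orthogonal basis of $D_n(x)$. The others are a basis of the radical
  of the form on $C_n(x)$.
\item For positive $p,q\in\PP(n)$ with $|p|=|q|$, let $\mathsf e_{pq}$ be
  $I_pI_q^{-1}$ on the summand indexed by $q$, and zero on the others.
  These are matrix units in $\TL_n$, with
  $\mathsf e_{pq}^*=u(p)u(q)^{-1}\mathsf e_{qp}$. The $\mathsf e_{pp}$
  are self-adjoint primitive idempotents with sum $1$. If $R$ is a
  field, the $\mathsf e_{pq}$ span a complement to the radical of
  $\TL_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a class $\Omega$ with top $x$, and a positive $p\in\Omega$. The
function $w(p)/w$ on $\Omega$ is integral, with values in $1+\mm$. By
Lemma~\ref{l:calculus}, its square root is an automorphism of
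$M(\Omega)$. Changing $p$ multiplies this automorphism by a unit of
$\OO$. So Proposition~\ref{p:class} remains true with $I_p$ in place of
$J_p$. This proves that $I_p$ and $\nu(p)$ are defined over $\OO$, and
that the sum in (a) is direct and equals $V^{\otimes n}$.

Summands from different classes are orthogonal. For positive
$p,p'\in\Omega$, we claim that
\begin{equation}\label{e:gram}
I_p^*I_{p'}=\delta_{pp'}\,(-1)^{d(p)}\,\ep(p)\,\frac{w(p)}{w}
\end{equation}
as functions on $\Omega_x$, where $\delta_{pp'}$ is the Kronecker
symbol.

Let $q\in\Omega$. A step of $q^{(t)}$ that starts on a wall is the first
step of a loop, a tail, or a crossing. If it begins the $j$th crossing,
its label is $\ell_ts$ with $s=s_j(q^{(t+1)})$, and
$[\ell_ts]_t=[\ell_t]_t[s]_{t+1}$. Working through the levels, we get
\[
\prod_i[s_i(q)]=w(q)\,\prod_{t=1}^k[\ell_{t-1}]_{t-1}^{\,n_t}\,
\prod_L[s_L(q)]_{t(L)}\prod_{\text{tails}}[\sigma_th_t]_t.
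\]
The same formula holds for $\bar q$, which has no loops, has the same
tail factors, and has lengths $x_t-1$ in place of $n_t$. Also
$d(q)-d(\bar q)=d(p)$. Lemma~\ref{l:formulas}(a) therefore gives
\[
\frac{\Nm(\mu(q))}{\Nm(\mu(\bar q))}=(-1)^{d(p)}\,\kappa(p)^2\,
\frac{w(q)}{w(\bar q)}\prod_L[s_L(q)]_{t(L)}.
\]
The value of $I_p^*I_{p'}$ at $a\in\Omega_x$ is
$\bil{I_p\mu(a)}{I_{p'}\mu(a)}/\Nm(\mu(a))$. When we expand it, the
factors $\kappa(p)$ and $w(q)$ cancel. What remains is
\[
(-1)^{d(p)}\sqrt{\frac{w(p')}{w(p)}}\ \frac{w(p)}{w(a)}
\sum_{\bar q=a}\prod_L
\frac{(1+\ep_L(p)[s_L(q)])\,(1+\ep_L(p')[s_L(q)])}{4\,[s_L(q)]},
\]
with the factor of $L$ evaluated at $v_{t(L)}$.

The sum is over the loop signs of $q$. We have $s_L(q)=\pm h$, where the
sign is that of $L$. The wall $h$ is determined by $q^{(t(L)+1)}$, so it
depends only on signs of higher level. We may thus sum first over the
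signs of level zero, with their walls fixed. For any $h$,
\[
\sum_{s=\pm h}\frac{(1+\ep[s])(1+\ep'[s])}{4[s]}=\frac{\ep+\ep'}2.
\]
The result does not depend on $h$, so we may go on to level one, and so
forth. The whole sum is $\prod_L(\ep_L(p)+\ep_L(p'))/2$. This equals
$\ep(p)$ if $p=p'$, and is zero otherwise. Thus \eqref{e:gram} holds.

Parts (a) and (b) now follow from Lemma~\ref{l:T}. Evaluating
\eqref{e:gram} for $p^\circ$ at $\bar p$ gives
$\Nm(\nu(p))=u(p)\Nm(b(\bar p))$, which is (c). Part (d) holds because
$\rho(p)$ is a unit exactly for positive $p$.

The $\mathsf e_{pq}$ are matrix units by (a). They lie in $\TL_n$ by
Lemma~\ref{l:basic}(b), and the $\mathsf e_{pp}$ are primitive by
Lemma~\ref{l:T}(c). By \eqref{e:gram}, $I_q^*I_q=u(q)\,\zeta$ for a unit
$\zeta\in Z_x$ that depends only on $x=|q|$. Hence
$\mathsf e_{pq}=u(q)^{-1}I_p\zeta^{-1}I_q^*$, which gives the adjoint.
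Over a field, (d) shows that the span of the $\mathsf e_{pq}$ maps
isomorphically onto $\prod_x\End_R(D_n(x))$. This proves (e).
\end{proof}

\begin{rmk}
If $[n]!$ is a unit, every walk of length $n$ is low or is just a
monotone head. Then each class is a single positive walk, and
$\nu(p)=\mu(p)$. So Theorem~\ref{t:main} returns the vectors and the
decomposition of \cite{DG} in the case considered there.
\end{rmk}

\begin{example}
Let $\ell=2$, so that $\delta\in\mm$. The walks $p=(1,2,3,2)$ and
$q=(1,2,1,2)$ form a class with one loop. We have
\[
\mu(q)=\eta(q)=z_0\otimes y_1,\qquad
\mu(p)=\eta(q)+\delta\,\eta(p),\qquad \eta(p)=y_1\otimes z_0.
\]
At $\delta=0$, the vectors $\mu(p)$ and $\mu(q)$ coincide. On the other
hand, $w(p)=1-\delta^2$ and $w(q)=1$, so
\[
\nu(p)=\tfrac12\big(1+\tfrac1\delta\big)\mu(p)
+\tfrac12\big(1-\tfrac1\delta\big)\sqrt{1-\delta^2}\,\mu(q).
\]
Its norm is $\delta^2-1$. At $\delta=0$ we get
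$\nu(p)=\frac12\eta(p)+\eta(q)$ and $\nu(q)=\frac12\eta(p)-\eta(q)$.
These are orthogonal, with norms $-1$ and $1$.
\end{example}

Take $v=1$. Then $1-e_i$ acts as a place permutation, the $\eta(p)$ are
polytabloids, and every polytabloid is maximal. So $C_n(n-2m+1)$ is the
Specht module $S^{(n-m,m)}$ with its usual form. With $\OO=R=\Z_\wp$, we
have $\ell_t=\wp$ and $[a]_t=a$ for all $t$. Theorem~\ref{t:main} then
reads as follows.

\begin{cor}\label{c:specht}
Let $\wp$ be an odd prime. The $\nu(p)$ with $p\in\PP(n,n-2m+1)$ are an
orthogonal basis of the Specht lattice $S^{(n-m,m)}$ over $\Z_\wp$. The
norm of $\nu(p)$ is $u(p)\prod h_t/(h_t-r_t)$, the product being over
the negative tails. Grouping these vectors by the valuation of
$\prod h_t$ gives a Jordan splitting of the lattice. \qed
\end{cor}

\section{Arbitrary local rings}\label{s:two}\noindent
Proposition~\ref{p:class} and Lemma~\ref{l:T} required neither square
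roots nor division by $2$. We use them here to treat any local ring $R$.
The following fact about forms is standard.

\begin{lem}\label{l:diag}
Let $Z$ be a commutative local ring, and let $Y\ne0$ be a free
$Z$-module of finite rank with a unimodular symmetric form. If some
vector has unit norm, then $Y$ has an orthogonal basis. Such a vector
exists if $2$ is a unit.
\end{lem}

\begin{proof}
Let $e$ have unit norm $a$, so that $Y=Ze\oplus e^\perp$. If $e^\perp$
is zero or contains a vector of unit norm, we finish by induction on the
rank. Otherwise choose $f,g\in e^\perp$ with $\bil fg=1$. Then $e+f$ and
$e-ag$ are orthogonal and have unit norms, so we may replace $e$ by
$e+f$. The last claim follows from
$2\bil fg=\Nm(f+g)-\Nm(f)-\Nm(g)$.
\end{proof}

\begin{thm}\label{t:sharp}
Let $R$ be any commutative local ring, let $v$ be a unit, and let
$n\ge3$. The following are equivalent.
\begin{enumerate}
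\item At least one of $2$ and $\delta$ is a unit.
\item $V^{\otimes n}$ is an orthogonal direct sum of indecomposable
  $\Schur(n)$-modules.
\item Every $C_n(x)$ has an orthogonal basis.
\end{enumerate}
When they hold, the basis can be indexed by $\PP(n,x)$ so that the
vector indexed by $p$ lies in one summand and has norm $\rho(p)$ times a
unit.
\end{thm}

\begin{proof}
Assume (a), and work over $\OO$. Fix a top $x$ that occurs in $\PP(n)$.
Let $M_x$ be the sum of the $M(\Omega)$ over the classes with that top.
By Proposition~\ref{p:class}, the $J_p$ with $p\in\PP(n,x)$ positive give
an isomorphism $\bigoplus_pT_x\to M_x$. The forms on $T_x$ and $M_x$ are
unimodular, because these are orthogonal summands of tensor spaces. By
Lemma~\ref{l:T}(c), it follows that
\[
\Gamma=(J_p^*J_q)_{p,q}
\]
is an invertible symmetric matrix over the commutative local ring $Z_x$.

We claim that $\Gamma$ represents a unit. If $2$ is a unit, this is part
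of Lemma~\ref{l:diag}. If $\delta$ is a unit, then $\ell\ge3$. Let $p$
be the walk of length $n$ that oscillates between heights $1$ and $2$,
returns to $1$, and then climbs to $x$. It is positive and has no loops.
So $J_p$ alone is an isomorphism onto an orthogonal summand $M(\Omega)$,
and $J_p^*J_p$ is a unit.

By Lemma~\ref{l:diag}, there is an invertible matrix $g$ over $Z_x$ with
$g^{\mathsf T}\Gamma g$ diagonal. The maps $J'_p=\sum_qJ_qg_{qp}$ split
$M_x$ orthogonally into copies of $T_x$. By Lemma~\ref{l:T}, the vectors
$J'_{p^\circ}b(\bar p)$ are an orthogonal basis of maximal vectors with
the stated norms. Base change gives (b), (c), and the last assertion.

Now suppose that (a) fails. Over the residue field, $2=\delta=0$. The
norm is then additive, and it vanishes on the basis vectors $\eta(p)$ of
$C_n(n-1)$, each of which has norm $\delta$. So the form on $C_n(n-1)$
is alternating. It is nonzero, because $n\ge3$ and
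$\bil{z_0\otimes y_1}{y_1\otimes z_0}=-1$. Hence neither $C_n(n-1)$ nor
$D_n(n-1)$ has an orthogonal basis over the residue field. In
particular, (c) fails.

Finally, suppose that (b) holds. By Proposition~\ref{p:class} and
Lemma~\ref{l:T}, $V^{\otimes n}$ is a direct sum of modules $T_x$ with
local endomorphism rings. By the Krull--Schmidt--Azumaya theorem, each
summand in (b) is isomorphic to some $T_x$. So the projections onto
these summands are self-adjoint idempotents that remain primitive over
the residue field. They split $D_n(n-1)$ into orthogonal lines, which we
have just seen to be impossible if (a) fails.
\end{proof}

\begin{rmk}
(i) Condition (a) fails exactly when the residue field has
characteristic $2$ and $v$ reduces to $1$. The obstruction is then an
instance of Fong's lemma on self-dual simple modules in characteristic
$2$. For $n\le2$ there are no loops, so (b) and (c) always hold.

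(ii) Over every local ring, the vectors $J_{p^\circ}b(\bar p)$ are an
explicit basis of maximal vectors. Their Gram matrix is block diagonal,
and each block is $\rho(p)$ times an invertible matrix. So over a
discrete valuation ring, the elementary divisors are the $\rho(p)$. For
$v=1$, compare \cite{KN}.

(iii) If $2$ is a unit, Lemma~\ref{l:diag} applies to each weight space
of each summand. Thus $V^{\otimes n}$ has an orthogonal basis of weight
vectors adapted to the decomposition.
\end{rmk}

\section{Witt classes of the simple modules}\label{s:witt}\noindent
\emph{In this section $R$ is a field of characteristic other than $2$,
and $\ell$ is finite.} A nondegenerate form is determined by its
dimension and its class in the Witt ring $\mathrm W(R)$. Write
$\langle a\rangle$ for the class of a line of norm $a$. By
Theorem~\ref{t:main}, the generating function of the classes of the
simple modules is
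\[
H_x(X)=\sum_{n\ge0}[D_n(x)]\,X^{n+1}
=\sum_{n\ge0}\ \sum_{p\in\PP(n,x)\text{ positive}}
\langle u(p)\rangle\,X^{n+1}.
\]
Put $H_0=1$, and let $H'_x$ be the same series at the parameter
$v^\ell=\pm1$. The next result is a counterpart, for forms, of Erdmann's
generating functions for dimensions \cite{Er}.

\begin{thm}\label{t:witt}
Define polynomials over $\mathrm W(R)$ by $Q_\ell=Q_{\ell-1}=1$ and
\[
Q_r=Q_{r+1}-\langle[r][r+1]\rangle X^2Q_{r+2}\qquad(1\le r\le\ell-2).
\]
\begin{enumerate}
\item $H_r=X^rQ_{r+1}/Q_1$ for $0\le r<\ell$.
\item For $m\ge1$ and $0\le r<\ell$,
  \[
  H_{\ell m+r}(X)=H_r(X)\,H'_m\big(XH_{\ell-1}(X)\big).
  \]
\end{enumerate}
\end{thm}

\begin{proof}
(a) The positive walks that end below $\ell$ are the low ones, and for
these $u(p)=\Nm(\mu(p))$. Sorting them by the last step gives
$H_{\ell-1}=XH_{\ell-2}$ and
\[
H_r=XH_{r-1}+\langle[r][r+1]\rangle XH_{r+1}\qquad(1\le r\le\ell-2).
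\]
With $H_0=1$, these equations have a unique solution in power series.
The stated series satisfy them.

(b) Changing the sign of a loop changes $u(p)$ to $-u(p)$ in $R$,
because the residue of $w$ is constant on classes. So the walks that
have a loop of level zero cancel in pairs.

Let $p$ be a positive walk to $\ell m+r$ with no such loop, and with $c$
crossings. It is specified by the following independent data: a positive
walk $\partial p\in\PP(c,m)$ at $v^\ell$; a list of $c+1$ low walks to
$\ell-1$; and, if $r>0$, a low walk to $r$. The low walks are obtained
from the head and from the profiles of the crossings and the tail, by
discarding the entries $0$ and $\ell$. The lengths add up as the formula
requires. It remains to show that, modulo squares, $u(p)$ is
$u(\partial p)$ times the product of the values of $u$ on the low walks.

Insert a spike between $a$ and $a+1$ in one of the low walks. Its value
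of $u$ is multiplied by $[a][a+1]$. The value $u(p)$ is multiplied by
the quantum integers of the two corresponding heights of $p$. By
\eqref{e:period}, their product is also $[a][a+1]$. We may therefore
assume that the frame of $p$ is straight, so that every low walk has
$u=1$.

Put $e=d(\partial p)$. Then $d(p)=\ell e$, and $p$ has $2e$ more
crossings than $\bar p$. The two walks have the same head and the same
tail of level zero. The $j$th crossing of either starts at a wall
congruent to $j\ell$ modulo $2\ell$. By \eqref{e:period}, its steps
contribute $v^{j\ell(\ell-1)}[\ell-1]!$ to the level zero factor of $w$.
Modulo squares, we conclude that
\[
\frac{u(p)}{u(\partial p)}=(-1)^{(\ell-1)e}\,v^{\ell(\ell-1)e}
=(-v^\ell)^{(\ell-1)e}.
\]
This is $1$ if $\ell$ is odd. If $\ell$ is even, then $v^2\ne1$, since
the characteristic is not $2$. So $v^2$ has order $\ell$, whence
$v^\ell=-1$, and the ratio is again $1$.
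\end{proof}

In positive characteristic, repeated use of Theorem~\ref{t:witt} writes
every $H_x$ as a rational function, with one factor for each digit of
$x$ in \eqref{e:digits}.

\begin{example}
Let $R=\mathbb F_3$ and $v=1$. Then $\mathrm W(R)=\Z/4\Z$, with
$\langle2\rangle=-1$, and $H'=H$. We find $H_1=X/(1+X^2)$ and
$H_2=X^2/(1+X^2)$. Therefore
\begin{align*}
H_3&=H_1(XH_2)=X^3-X^5+X^7-2X^9+\cdots,\\
H_5&=H_2H_3=X^5-2X^7+\cdots.
\end{align*}
The coefficient of $X^7$ in $H_5$ shows that the simple module
$D^{(5,1)}$ of $\mathfrak S_6$, of dimension $4$, is an orthogonal space
of minus type. This agrees with the classical isomorphism
$A_6\cong\Omega_4^-(3)$. The coefficient of $X^9$ in $H_3$ shows that
the module $D^{(5,3)}$ of $\mathfrak S_8$, of dimension $28$, is also of
minus type.
\end{example}

\end{document}
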